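\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\ii{\mathrm i}
\def\cE{\mathcal E}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Res}{Res}
\allowdisplaybreaks[1]

\title[Lower tail of the Brownian polymer]{Sharp lower tail bounds for a 1+1 dimensional directed polymer in a Brownian environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
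We determine the lower tail of the free energy of the O'Connell--Yor polymer. One explicit rate function gives upper and lower bounds for every system size, temperature and depth. The bounds match up to a polynomial prefactor and a logarithmic shift of the level. They imply the lower tail large deviation principle with speed $n^2$, and the Tracy--Widom constant $1/12$ throughout the moderate deviation range.
\end{abstract}
\maketitle

\section{Introduction}

The semi-discrete polymer of O'Connell and Yor \cite{OY} is built from independent standard Brownian motions $B_1,B_2,\dots$. At inverse temperature $\beta>0$ its partition function is
\[
Z_n(\beta)=\int_{0=s_0<s_1<\dots<s_n=n}\exp\Bigl[\beta\sum_{j=1}^n\bigl(B_j(s_j)-B_j(s_{j-1})\bigr)\Bigr]\,ds_1\cdots ds_{n-1}.
\]
Write $\Psi_0=\Gamma'/\Gamma$, $\Psi_{j+1}=\Psi_j'$, and let $\theta>0$ solve $\Psi_1(\theta)=\beta^2$. Moriarty and O'Connell \cite{MO} showed that $n^{-1}\log Z_n(\beta)$ converges to $p(\beta)=\theta\beta^2-\Psi_0(\theta)-2\log\beta$. Sepp\"al\"ainen and Valk\'o \cite[Theorem 1.2]{SV} proved that, for large $b$ and $n$,
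\be\label{SV}
\P\bigl(|\log Z_n(\beta)-np(\beta)|\ge bn^{1/3}\bigr)\le Cb^{-3/2}.
\ee
We replace the lower tail half of \eqref{SV} by exact asymptotics. At fixed temperature the result is as follows.

\begin{theorem}\label{thm:intro}
Fix $\beta>0$ and put $\ell=(-n\Psi_2(\theta)/2)^{1/3}$.

{\rm(a)} For all $n\ge1$ and $b\ge2$,
\[
\Bigl|\log\P\bigl(\log Z_n(\beta)\le np(\beta)-b\ell\bigr)+\frac{b^3}{12}\Bigr|\le C(\beta)\bigl(\log^2b+b^4n^{-2/3}\bigr).
\]

{\rm(b)} For $y>0$, with $\Phi_\tau$ the function defined in \eqref{Phi},
\[
\lim_{n\to\infty}n^{-2}\log\P\bigl(\log Z_n(\beta)\le n(p(\beta)-y)\bigr)=-\Phi_{\beta^2}(y)<0 .
\]
\end{theorem}

Both parts follow from Theorem \ref{thm:main}, whose constants do not depend on any parameter.

Since \cite{SV}, the Tracy--Widom limit, which corresponds to fixed $b$, has been proved in \cite{BC,BCF}. Janjigian \cite{J} computed the upper tail rate function, and left open the lower tail problem, including its speed. The closest result to ours is that of Landon and Sosoe \cite{LS}. They bound the upper tail from both sides at order $b^{3/2}$ in the exponent. They bound the lower tail by $Ce^{-cb^3}$ from above for $b\le cn^{2/3}/\log n$, and by $ce^{-Cb^3}$ from below for $b\le cn^{2/3}/\log^2n$, with unspecified constants. Theorem \ref{thm:intro} identifies the constant and removes the restrictions on $b$.

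Exact lower tail rate functions are known for some other positive temperature models. For the KPZ equation the function was predicted in \cite{SMP} and established in \cite{Ts,CC1}; see also \cite{CG}. For the $q$-deformed polynuclear growth model see \cite{DLM,CMR}. For the log-gamma polymer, Claeys and Mauersberger \cite{CM} conjectured a rate function, and proposed the Brownian polymer as a further problem.

Our proof has two parts. First we show that the Laplace transform of the partition function is a limit of averages $\E\det(1+e^{H-a})^{-1}$, where $H$ is a GUE matrix with an external source of dimension tending to infinity. This is an analogue of the identity of Borodin and Gorin \cite{BG} for the KPZ equation, and it is suggested by the relation between $q$-Whittaker and periodic Schur measures \cite{IMS}. The representations in \cite{IS,CC2} use $n$ particles and a measure that need not be positive. Here the positivity is essential.

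Second, we estimate such averages for an arbitrary source, with errors independent of the dimension. We construct an explicit function that solves the Hamilton--Jacobi equation of Dyson's Brownian motion up to a Schwarzian derivative, and then apply It\^o's formula. The construction is guided by Matytsin's description of spherical integrals \cite{Ma,GZ}. Its parametrization is modeled on Biane's \cite{Bi}, a map similar to our $J$ occurs in \cite{CW}, and the variational formulas are of Rauch type, as in \cite{EO}.

We do not identify the polynomial prefactor, and we do not treat the stationary model of \cite{SV}.

\medskip
{\sl Notation.} $C$ denotes a positive universal constant that can change from line to line. The constants in $O(\cdot)$ and $\asymp$ are universal unless stated otherwise. We write $x_+=\max(x,0)$ and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. We often use $\Psi_1(x)\asymp(1+x)/x^2$ and $-\Psi_2(x)\asymp(1+x)/x^3$ for $x>0$.

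\section{Model and results}

For $n\ge1$ and $t>0$ let
\[
Z_{n,t}=\int_{0=s_0<s_1<\dots<s_n=t}\exp\Bigl[\sum_{j=1}^n\bigl(B_j(s_j)-B_j(s_{j-1})\bigr)\Bigr]\,ds_1\cdots ds_{n-1}.
\]
Brownian scaling shows that $Z_n(\beta)$ has the law of $\beta^{-2(n-1)}Z_{n,n\beta^2}$. Define $\tau,\theta,f,\ell$ by
\[
\tau=t/n=\Psi_1(\theta),\qquad f=t\theta-n\Psi_0(\theta),\qquad \ell^3=-\tfrac n2\Psi_2(\theta)=n\sum_{j\ge0}(\theta+j)^{-3}.
\]

The rate function is given parametrically. For $m\in\R$, $c>0$ and integers $j\ge0$, define real numbers $u_j$ and $D_j$ by
\[
u_j+\tfrac1\pi\arg(-u_j+\ii c)=-j-m,\qquad D_j=u_j^2+c^2+c/\pi ,
\]
with the argument in $(0,\pi)$. For $m<\theta$, let $c=c(m)>0$ and $Y(m)$ be given by
\be\label{system}
\sum_{j\ge0}\frac1{D_j}=\tau,\qquad Y(m)=\tau(\theta-m)+\sum_{j\ge0}\Bigl(\frac{u_j}{D_j}+\frac1{\theta+j}\Bigr).
\ee
Lemma \ref{lem:limit} shows that $c(m)$ is well defined and that $Y$ is a decreasing bijection from $(-\infty,\theta)$ onto $(0,\infty)$. For $y\ge0$ set
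\be\label{Phi}
\Phi_\tau(y)=\frac1\pi\int_0^y(y-x)\,c\bigl(Y^{-1}(x)\bigr)\,dx,\qquad I(y)=I_{n,t}(y)=n^2\Phi_\tau(y/n).
\ee
Both functions are zero for $y<0$.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for all $n\ge1$, $t>0$ and $y\ge0$,
\begin{align}
\P\bigl(\log Z_{n,t}\le f-y-5\bigr)&\le e^{1-I(y)},\label{mainU}\\
\P\bigl(\log Z_{n,t}\le f-y+C\log(2+y+\ell+\ell^{-1})\bigr)&\ge\frac1C\Bigl(\frac{\ell}{1+y+\ell}\Bigr)^3e^{-I(y)}.\label{mainL}
\end{align}
\end{theorem}

The next theorem describes $I$. Let $\Phi_{\rm KPZ}$ be the lower tail rate function of the KPZ equation \cite{SMP,Ts}, that is,
\[
\Phi_{\rm KPZ}''(x)=\pi^{-2}\bigl(\sqrt{1+\pi^2x}-1\bigr),\qquad \Phi_{\rm KPZ}(0)=\Phi_{\rm KPZ}'(0)=0.
\]
In particular $\Phi_{\rm KPZ}(x)=x^3/12+O(x^4)$.

\begin{theorem}\label{thm:rate}
For all $n\ge1$, $t>0$ and $y>0$,
\begin{gather}
I(y)\asymp yI'(y)\asymp y^2I''(y)\asymp\min\Bigl\{\frac{y^3}{\ell^3},\ \frac{y^{5/2}}{\ell^{3/2}},\ \frac{y^2}{\tau}\Bigr\},\label{order}\\
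I(y)=\ell^6\,\Phi_{\rm KPZ}(y/\ell^3)\Bigl(1+O\Bigl(\frac{y}{\ell^3\theta^2}\Bigr)\Bigr).\label{cross}
\end{gather}
\end{theorem}

\begin{corollary}\label{cor}
Along any sequence of triples $(n,t,y)$ such that $y/\ell\to\infty$ and $y/\log(2+\ell^{-1})\to\infty$,
\[
\log\P(\log Z_{n,t}\le f-y)=-(1+o(1))\,I_{n,t}(y).
\]
\end{corollary}

\section{Properties of an approximate solution}\label{sec:F}

This section is deterministic. The data are $t>0$, a level $a\in\R$, and a source $z=(z_1,\dots,z_N)\in\R^N$. We construct a function $F(t,a,z)$ that approximates $-\log\E e^{-\Tr(H-a)_+}$, where $H$ is a GUE matrix with variance $t$ and mean $t\diag z$.

\subsection{Definition}
For $m\in\R$ and $c>0$ put
\[
\omega=m+\ii c,\qquad\kappa=c/\pi,\qquad\rho=c^2+\kappa,\qquad J(w)=w+\tfrac1\pi\arg(\omega-w).
\]
The map $J$ is an increasing bijection of $\R$. For $\zeta\in\R$ let
\[
w=J^{-1}(\zeta),\qquad u=w-m,\qquad\varphi=\arg(\omega-w),\qquad D=u^2+\rho .
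\]
Then $\zeta-m=u+\varphi/\pi$ and $w'=dw/d\zeta=1-\kappa/D$.

Let $\xi=\dist(\zeta,[m,m+1])$. The sign of $u$ is that of $\zeta-m-\frac12$. Since $\min(\varphi,\pi-\varphi)\le c/|u|$, we have $\xi\le|u|\le\xi+\kappa/|u|$. Hence
\be\label{Dxi}
\xi^2+\rho\le D\le\xi^2+3\rho .
\ee
Thus $u$ and $D$ extend continuously to $c=0$, where $|u|=\xi$. On the set $\{D>0\}$ the implicit function theorem shows that $u$ and $\varphi$ are smooth up to $c=0$, where $\varphi\in\{0,\pi\}$. Differentiation gives
\be\label{diffs}
\begin{gathered}
du=\frac{(D-\kappa)\,d(\zeta-m)+\pi^{-1}u\,dc}{D},\qquad d\varphi=\frac{c\,d(\zeta-m)-u\,dc}{D},\\
d\log|\omega-w|=\frac{u\,d(\zeta-m)+(c+\pi^{-1})\,dc}{D}.
\end{gathered}
\ee
A subscript $i$ on $w,w',u,\varphi,D$ means evaluation at $\zeta=z_i$. Define
\[
P(m,c)=\sum_i\frac1{D_i},\qquad X(m,c)=tm-\sum_i\frac{u_i}{D_i}.
\]

\begin{lemma}\label{lem:exist}
There is a unique $(m,c)\in\R\times[0,\infty)$ such that
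\be\label{mc}
X=a,\qquad P\le t,\qquad c\,(t-P)=0.
\ee
It is continuous in $(t,a,z)$, and smooth where $c>0$.
\end{lemma}

\begin{proof}
By \eqref{diffs}, $\partial_cD=2u^2/(\pi D)+2c+\pi^{-1}>0$. So $P$ decreases strictly to $0$ as $c$ increases. The last two conditions in \eqref{mc} therefore determine $c=c(m)$, continuously in $(m,t,z)$. They give $D_i\ge1/t$ and $|\sum u_i/D_i|\le\sqrt{Nt}$. Thus $a(m)=X(m,c(m))$ is continuous and onto $\R$.

The last two forms in \eqref{diffs} are closed, which gives
\[
\partial_mX=t-P-c\,\partial_cP,\qquad\partial_cX=(c+\pi^{-1})\,\partial_mP.
\]
Where $P(m,0)>t$ we have $c(m)>0$ and
\be\label{mono}
a'(m)=-c\,\partial_cP-(c+\pi^{-1})(\partial_mP)^2/\partial_cP>0.
\ee
Where $P(m,0)<t$ we have $a'(m)=t-P>0$. Only finitely many $m$ remain, because $P(\cdot,0)$ is strictly convex on each of the finitely many intervals where it is finite. So $a(m)$ is strictly increasing, and the claims follow.
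\end{proof}

From now on $(m,c)$ is the solution of \eqref{mc}. Let $\Sigma$ be the set of $(t,a,z)$ where $c=0$ and $P=t$. On $\Sigma$ each $w_i$ equals $z_i$ or $z_i-1$, and $m$ is a multiple root of $tm-a+\sum(m-w_i)^{-1}$. Taking discriminants shows that $\Sigma$ lies in the zero set of a nonzero polynomial. So almost every line in a coordinate direction meets $\Sigma$ in a finite set. By the fundamental theorem of calculus:
\begin{quote}
$(*)$ If $g$ and $g_1$ are continuous on an open set, and a partial derivative of $g$ equals $g_1$ off $\Sigma$, then it equals $g_1$ on the whole set.
\end{quote}

Define
\be\label{kF}
k(t,a,z)=\frac1\pi\sum_i\Bigl(\varphi_i+\frac{cu_i}{D_i}\Bigr),\qquad F(t,a,z)=\int_a^\infty k(t,y,z)\,dy.
\ee
We have $\pi k=\sum\varphi_i+c(tm-a)$. When this is differentiated on $\{c>0\}$, the coefficients of $dm$ and $dc$ vanish by \eqref{diffs} and \eqref{mc}. On $\{c=0,\,P<t\}$, $k$ is locally constant. By $(*)$, $k$ is $C^1$ and
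\be\label{dk}
dk=-\kappa\,da+\kappa m\,dt+\sum_i\frac{\kappa}{D_i}\,dz_i .
\ee

Next, $|tz_i-a-tu_i|\le t+\sqrt{Nt}$. Suppose that $|tz_i-a|>t+2\sqrt{Nt}$ for every $i$. Then $u_i^2>N/t$ for every $i$, so $c=0$ and $k=\#\{i:tz_i>a\}$. Since $k$ is nonincreasing in $a$, it follows that $0\le k\le N$, that $F$ is finite, and that
\be\label{init}
\Bigl|F(t,a,z)-\sum_i(tz_i-a)_+\Bigr|\le2N^2\bigl(t+2\sqrt{Nt}\bigr).
\ee

\subsection{Hamilton--Jacobi identity}
Let $S$ be the Schwarzian derivative of $\zeta\mapsto w$. From $w'=1-\kappa/D$ we get
\be\label{S}
S=\frac{w'''}{w'}-\frac32\Bigl(\frac{w''}{w'}\Bigr)^2=\frac{2\kappa}{D^4}\bigl(c^2D-3u^2(u^2+c^2)\bigr).
\ee
Define the {\sl defect} $\cE=(12t^2)^{-1}\sum_iS(z_i)$. Put $\gamma_i=tz_i+\sum_{j\ne i}(z_i-z_j)^{-1}$.

\begin{proposition}\label{prop:HJ}
Where the $z_i$ are distinct, $F$ is $C^1$ in $(t,a,z)$ and $C^2$ in $z$, and
\be\label{HJ}
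t^2\,\partial_tF=\sum_i\Bigl(\gamma_i\,\partial_{z_i}F+\tfrac12\partial_{z_i}^2F-\tfrac12(\partial_{z_i}F)^2\Bigr)+t^2\cE .
\ee
\end{proposition}

\begin{proof}
For $\zeta$ near the points $z_i$ define
\[
x_0=t\zeta+\sum_j\frac1{\zeta-z_j},\qquad x=tw+\sum_j\frac{w_j'}{w-w_j},\qquad U=x_0-x,\qquad q=\frac\kappa D.
\]
The poles cancel in $U$. Hence $U$ is a smooth function of $(\zeta,t,z,m,c)$, up to $c=0$. We claim that off $\Sigma$, with $\zeta$ held fixed,
\be\label{rauch}
\partial_aU=-q,\qquad\partial_{z_j}U=\frac1{(\zeta-z_j)^2}-\frac{w'w_j'}{(w-w_j)^2}.
\ee
This is immediate on $\{c=0,\,P<t\}$, where $w$ is locally $\zeta$ or $\zeta-1$.

Let $c>0$, and regard $x$ as a rational function of $w$. We have $w_j'/(\omega-w_j)=(-u_j-\ii c)/D_j$, so \eqref{mc} says exactly that
\[
x(\omega)=x(\bar\omega)=a.
\]
Let $\alpha$ be one of the parameters $a,z_1,\dots,z_N$, and consider
\[
\Omega=(\partial_\alpha x|_\zeta)\,d\zeta=\bigl(\partial_\alpha x\,\partial_wJ-\partial_wx\,\partial_\alpha J\bigr)\,dw ,
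\]
where $\partial_\alpha$ on the right is taken at fixed $w$. Since
\[
\partial_wJ=1+\frac1{2\pi\ii}\Bigl(\frac1{w-\omega}-\frac1{w-\bar\omega}\Bigr),\qquad
\partial_\alpha J=-\frac1{2\pi\ii}\Bigl(\frac{\partial_\alpha\omega}{w-\omega}-\frac{\partial_\alpha\bar\omega}{w-\bar\omega}\Bigr),
\]
the coefficient of $dw$ in $\Omega$ is rational and tends to zero at infinity. At $\omega$ it has at most a simple pole, with residue
\[
\frac{\partial_\alpha x(\omega)+\partial_wx(\omega)\,\partial_\alpha\omega}{2\pi\ii}=\frac{\partial_\alpha a}{2\pi\ii}.
\]
The residue at $\bar\omega$ is the opposite. Near $w_i$ the function $x-(\zeta-z_i)^{-1}$ is analytic, so $\Omega$ has principal part $(\partial_\alpha z_i)\,w_i'(w-w_i)^{-2}dw$ there. There are no other poles. Therefore $\Omega=(\partial_wJ-1)\,dw=q\,d\zeta$ for $\alpha=a$, and $\Omega=w_j'(w-w_j)^{-2}dw$ for $\alpha=z_j$. This proves \eqref{rauch}.

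By \eqref{dk}, \eqref{rauch} and $(*)$, the functions $\partial_{z_i}F$ and $U(z_i)$ have the same $a$-derivative. Both vanish for large $a$, so they are equal. The second expression in \eqref{rauch} tends to $-S(z_j)/6$ as $\zeta\to z_j$. Applying $(*)$ again shows that $F$ is $C^2$ in $z$ and
\[
\partial_{z_i}F=U(z_i),\qquad\partial^2_{z_i}F=U'(z_i)-S(z_i)/6.
\]
So \eqref{HJ} is equivalent to
\[
t^2\partial_tF=\sum_i\bigl(\gamma_iU(z_i)+\tfrac12U'(z_i)-\tfrac12U(z_i)^2\bigr).
\]
Both sides vanish for large $a$. By $(*)$ it suffices to compare their $a$-derivatives off $\Sigma$, that is, to show
\be\label{res}
t^2\kappa m=\sum_i\bigl((\gamma_i-U(z_i))\,q(z_i)+\tfrac12q'(z_i)\bigr).
\ee
This is trivial if $c=0$. Otherwise note that $x=(\zeta-z_i)^{-1}+\gamma_i-U(z_i)+O(\zeta-z_i)$. So the right side of \eqref{res} equals
\[
\frac12\sum_i\Res_{\zeta=z_i}x^2q\,d\zeta=\frac12\sum_i\Res_{w=w_i}\frac{\kappa\,x^2\,dw}{(w-\omega)(w-\bar\omega)}.
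\]
The residues at $\omega$ and $\bar\omega$ cancel because $x(\omega)=x(\bar\omega)$. At infinity $x^2=t^2w^2+O(1)$, so the coefficient of $w^{-1}$ is $2t^2\kappa m$. This gives \eqref{res}.
\end{proof}

\subsection{Bounds for the defect}
For $\eta>0$ and $\zeta>\max z_i$ let
\be\label{Lam}
h(\zeta)=\frac1\eta\int_\zeta^{\zeta+\eta}x_0=t\Bigl(\zeta+\frac\eta2\Bigr)+\frac1\eta\sum_i\log\frac{\zeta+\eta-z_i}{\zeta-z_i},\qquad\Lambda(t,z)=\min_{\zeta>\max z_i}h(\zeta).
\ee
The same variational expression gives the moment Lyapunov exponents of the polymer in \cite{J}.

\begin{lemma}\label{lem:defect}
We have $|\cE|\le\frac12t^{-1/2}$, and
\be\label{Ebd}
-\min\Bigl\{\frac1{2t},\ \frac{\sqrt{k/2}}{t^{3/4}}\Bigr\}\le\cE\le\frac{k\min(t,\pi^2)}{3t^{3/2}} .
\ee
If $R\ge1/\eta$ and $\Lambda(t,z)-a\le R$, then also $\cE\ge-2R^2/t^2$.
\end{lemma}

\begin{proof}
We may assume $c>0$, so that $\sum D_i^{-1}=t$. By \eqref{S},
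\be\label{E0}
-\frac1{2t^2}\sum_i\frac\kappa{D_i^2}\le\cE\le\frac1{6t^2}\sum_i\frac{\kappa c^2}{D_i^3}.
\ee
Since $\kappa\le D_i$ and $\kappa\le c\le\sqrt{D_i}$, this gives $|\cE|\le\frac12\min(t^{-1},t^{-1/2})$.

We have $\varphi\ge\sin\varphi\ge c/\sqrt D$ and $\sqrt D+u\ge\rho/(2\sqrt D)$. Hence \eqref{kF} gives
\[
k\ge\tfrac12\kappa\rho\sum_iD_i^{-3/2}.
\]
The upper bound in \eqref{Ebd} follows from this, from $D_i^{-1/2}\le\sqrt t$, and from $c^2/(\rho D_i)\le\min(t,\pi^2)$. The remaining lower bound follows from
\[
\kappa\sum D_i^{-2}\le\Bigl(\kappa^2\sum D_i^{-3/2}\Bigr)^{1/2}\Bigl(\sum D_i^{-5/2}\Bigr)^{1/2}\le\sqrt{2k}\;t^{5/4}.
\]

For the last claim take $\zeta>\max z_i$ and put $v_i=\zeta-z_i$. Using \eqref{mc} and $\zeta-m=v_i+u_i+\varphi_i/\pi$,
\be\label{gap}
x_0(\zeta)-a=\sum_i\frac{(v_i+u_i)^2+\rho+v_i\varphi_i/\pi}{v_iD_i}\ \ge\ \rho\sum_iD_i^{-3/2}+\sum_i\frac{(v_i-\sqrt{D_i})^2}{v_iD_i}.
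\ee
The inequality comes from $(v+u)^2+\rho=(v-\sqrt D)^2+2v(\sqrt D+u)$.

Average \eqref{gap} over the interval of length $\eta$ that attains $\Lambda$. The first sum gives $\kappa\sum D_i^{-3/2}\le R$. If $\sqrt{D_i}\le\eta/4$, then on the right half of the interval the $i$th term of the second sum is at least $\eta/(8D_i)$. In that case $D_i^{-1}\le16R/\eta\le16R^2$. In the other case $D_i^{-1/2}\le4/\eta\le4R$. So $\kappa\sum D_i^{-2}\le4R^2$, and \eqref{E0} finishes the proof.
\end{proof}

\section{Upper bound for the matrix model}

Let $W_r$ be an $N\times N$ Hermitian Brownian motion with $\E|(W_r)_{ij}|^2=r$, and let $H=t\diag z+W_t$.

\begin{theorem}\label{thm:U}
For all $N,t,a,z$ we have $\E e^{-\Tr(H-a)_+}\le e^{-F(t,a+5,z)}$.
\end{theorem}

By continuity we may take the $z_i$ distinct, here and in Section \ref{sec:L}. The eigenvalues $\lambda(r)$ of $t\diag z+W_r$ then never collide. They form Dyson's Brownian motion, with generator
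\[
\cL=\frac12\sum_i\partial_{A_i}^2+\sum_{i\ne j}\frac1{A_i-A_j}\,\partial_{A_i}.
\]
Let $B$ be its driving Brownian motion in $\R^N$. Put $V(s,A;a)=F(s,a,A/s)$. Then \eqref{HJ} reads
\[
\partial_sV=\cL V-\tfrac12|\nabla V|^2+\cE .
\]
By \eqref{dk}, $\partial_{A_i}V\ge0$ and $\sum_i\partial_{A_i}V=k\le N$.

Let $a(s)$ be monotone and continuous on $[0,t]$, piecewise $C^1$ on $(0,t]$, with $a(0)=a$. Put $V_r=V(t-r,\lambda(r);a(t-r))$. By \eqref{init}, $V_r$ extends continuously to $V_t=\Tr(H-a)_+$. It\^o's formula gives, for $0\le r\le t$,
\be\label{ito}
\cM_r:=\exp\Bigl[-\int_0^r\nabla V\cdot dB-\frac12\int_0^r|\nabla V|^2\Bigr]=\exp\Bigl[V_0-V_r-\int_0^r(\cE-a'k)\Bigr].
\ee
The integrands at time $r$ are evaluated at $s=t-r$, $A=\lambda(r)$ and level $a(s)$. The last integral converges at $s=0$ by Lemma \ref{lem:defect}. Since $\nabla V$ is bounded, $\cM$ is a martingale with mean one.

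\begin{proof}[Proof of Theorem \ref{thm:U}]
Take $a'(s)=\frac13s^{-3/2}\min(s,\pi^2)$. Its integral over $(0,\infty)$ is $4\pi/3<5$. By \eqref{Ebd}, $\cE-a'k\le0$, so $\cM_t\ge e^{V_0-V_t}$. Therefore $\E e^{-V_t}\le e^{-V_0}\le e^{-F(t,a+5,z)}$.
\end{proof}

\section{Lower bound for the matrix model}\label{sec:L}

\begin{theorem}\label{thm:L}
Let $0<\eta\le1$ and $\delta>0$. Put
\[
R=\max\bigl\{8(\Lambda(t,z)-a+\delta),\ \delta,\ \eta^{-1}\bigr\},\qquad G=\E\Tr e^{\eta(H-a)}.
\]
Then for every $g\ge\log(8G)$,
\[
\E\det\bigl(1+e^{H-a-g}\bigr)^{-1}\ge10^{-4}\,\frac\delta R\,e^{-F(t,a-\delta,z)}.
\]
\end{theorem}

We control the defect along the path by means of $\Lambda$.

\begin{lemma}\label{lem:Lam}
The function $\widehat\Lambda(s,A)=\Lambda(s,A/s)$ is smooth, and satisfies
\[
\partial_{A_i}\widehat\Lambda\ge0,\qquad\sum_i\partial_{A_i}\widehat\Lambda=1,\qquad\partial_s\widehat\Lambda\ge\cL\widehat\Lambda .
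\]
Moreover $\P\bigl(\lambda_{\max}(H)\le\Lambda(t,z)\bigr)\ge e^{-1}$.
\end{lemma}

\begin{proof}
We have $h''>0$, and $h$ tends to infinity at both ends of its domain. So its minimizer $\zeta$ is a smooth function of $(t,z)$. Put $v_i=\zeta-z_i$ and $\tilde v_i=v_i+\eta$. Then $\sum(v_i\tilde v_i)^{-1}=t$, and
\[
\partial_t\Lambda=\zeta+\frac\eta2,\qquad\partial_{z_i}\Lambda=\frac1{v_i\tilde v_i}=\frac{v_i^{-1}-\tilde v_i^{-1}}\eta,\qquad\partial_{z_i}^2\Lambda\le\frac{v_i^{-2}-\tilde v_i^{-2}}\eta .
\]
The inequality holds because $\Lambda$ is a minimum. Symmetrizing the double sum,
\[
\sum_{i\ne j}\frac{\partial_{z_i}\Lambda}{z_i-z_j}+\frac12\sum_i\partial^2_{z_i}\Lambda\le\frac{(\sum v_i^{-1})^2-(\sum\tilde v_i^{-1})^2}{2\eta}=t\sum_i\frac{v_i+\eta/2}{v_i\tilde v_i}.
\]
Add $t\sum z_i\partial_{z_i}\Lambda$ to both sides. The right side becomes $t^2\partial_t\Lambda$, and this is the inequality $\partial_s\widehat\Lambda\ge\cL\widehat\Lambda$.

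Thus $\widehat\Lambda(t-r,\lambda(r))$ is a supermartingale on $[0,t)$. It dominates $\max_i\lambda_i(r)$, so $\E\lambda_{\max}(H)\le\Lambda(t,z)$. Now $\lambda_{\max}$ is a convex function of a Gaussian vector. By Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{Pr}, its continuous distribution function $Q$ is log-concave. Jensen's inequality gives $\log Q(\E\lambda_{\max})\ge\E\log Q(\lambda_{\max})=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:L}]
In \eqref{ito} take $a(s)=a-\min(\delta,\delta^{1/2}s^{1/4})$. Put
\[
\Xi_r=\widehat\Lambda(t-r,\lambda(r))-a+\delta,\qquad T=t\wedge\inf\{r\in[0,t):\Xi_r\le0\},
\]
and define $d\P^*=\cM_T\,d\P$. Under $\P^*$ the process $\lambda$ has the extra drift $-\nabla V$ before time $T$, and no extra drift afterwards. All components of this drift are nonpositive. Consider the following three events.

\smallskip
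(i) $\Xi_r\le R$ for all $r<T$. If $\Xi_0\le0$ this is vacuous. Otherwise, by Lemma \ref{lem:Lam}, $\Xi$ stopped at $T$ is a nonnegative $\P^*$-supermartingale. So the event has $\P^*$-probability at least $7/8$.

(ii) $\Tr e^{\eta(H-a)}\le8G$. The function $(s,A)\mapsto\E\Tr e^{\eta(\diag A+W_s-a)}$ is positive, smooth and increasing in each $A_i$. Evaluated at $(t-r,\lambda(r))$ it is a $\P$-martingale, and hence a $\P^*$-supermartingale. So the event has $\P^*$-probability at least $7/8$.

(iii) Either $T=t$ or $\lambda_{\max}(H)\le a$. On $\{T<t\}$ we have $\widehat\Lambda(t-T,\lambda(T))\le a$. By the strong Markov property and Lemma \ref{lem:Lam}, the event has $\P^*$-probability at least $e^{-1}$.

\smallskip
Their intersection $\mathcal A$ satisfies $\P^*(\mathcal A)\ge e^{-1}-\frac14$. On $\mathcal A$ we bound the integrand in \eqref{ito} before time $T$. Lemma \ref{lem:defect}, event (i) and the inequality $\sqrt{k/2}\le\frac14\delta^{1/2}k+\frac12\delta^{-1/2}$ give
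\[
\cE-a'k\ \ge\ \begin{cases}-\frac12\delta^{-1/2}s^{-3/4},&s<\delta^2,\\-1/(2s),&\delta^2<s\le R^2,\\-2R^2/s^2,&s>R^2.\end{cases}
\]
Hence $\int_0^T(\cE-a'k)\ge-4-\log(R/\delta)$ on $\mathcal A$. By (iii) and $V\ge0$, we also have $V_T\ge\Tr(H-a)_+$ on $\mathcal A$. Finally $V_0\le F(t,a-\delta,z)$. So \eqref{ito} gives
\[
\E\bigl[e^{-\Tr(H-a)_+};\mathcal A\bigr]=\E^*\bigl[\cM_T^{-1}e^{-\Tr(H-a)_+};\mathcal A\bigr]\ge\bigl(e^{-1}-\tfrac14\bigr)e^{-4}\,\frac\delta R\,e^{-F(t,a-\delta,z)}.
\]
For real $x$ and $0<\eta\le1$ we have $\log(1+e^{x-g})\le x_++e^{\eta x-g}$. By (ii), it follows that $\det(1+e^{H-a-g})^{-1}\ge e^{-1-\Tr(H-a)_+}$ on $\mathcal A$. The theorem follows.
\end{proof}

\section{Properties of the rate function}

For $M\ge1$, let $z^M\in\R^{nM}$ consist of $n$ copies of each of $0,-1,\dots,-(M-1)$. A subscript $M$ marks objects built from this source. Put
\[
f_M=x_{0,M}(\theta)=t\theta+n\sum_{j=0}^{M-1}\frac1{\theta+j},\qquad\text{so that}\quad f_M-n\log M\to f .
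\]

\begin{lemma}\label{lem:limit}
For $m<\theta$ the first equation in \eqref{system} has a unique solution $c(m)>0$. The function $Y$ is a decreasing bijection from $(-\infty,\theta)$ onto $(0,\infty)$. For every $y$,
\[
\lim_{M\to\infty}F(t,f_M-y,z^M)=I(y).
\]
\end{lemma}

\begin{proof}
The $u_j,D_j$ of \eqref{system} are the functions $u,D$ of Section \ref{sec:F} at $\zeta=-j$. The terms of both series in \eqref{system}, and their derivatives in $(m,c)$, are $O(j^{-2})$ locally uniformly. At $c=0$ the first series equals $\Psi_1(m)$ for $m>0$, and is infinite for $m\le0$. As in Lemma \ref{lem:exist}, $c(m)$ is therefore well defined for $m<\theta$, and it extends continuously by $c(m)=0$ for $m\ge\theta$. Extend $Y$ by the same formula. Then $Y$ is continuous and $Y(\theta)=0$. It is strictly decreasing, by the calculation \eqref{mono} for $m<\theta$, and because $Y'=\Psi_1(m)-\tau$ for $m>\theta$.

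List the indices with $u_j<0$ in increasing order. The $i$th of them has $|u_j|\ge i-2$. Also $|u_j|/D_j\le\sqrt\tau$ for all $j$. Hence
\[
\sum_{j<M}\frac{u_j}{D_j}\ge-2\sqrt\tau-\sum_{i=1}^M\frac1i .
\]
So $Y(m)-\tau(\theta-m)$ is bounded below, and $Y(m)\to\infty$ as $m\to-\infty$.

The functions $c_M(m)$ increase to $c(m)$, locally uniformly by Dini's theorem. Therefore $f_M-a_M(m)\to nY(m)$. These functions are continuous and strictly monotone, so their inverses converge locally uniformly. Consequently $\kappa_M$ at level $f_M-y$ converges to $I''(y)$, locally uniformly in $y$. We have $a_M(\theta)=f_M$, so $\kappa_M$ and $k_M$ vanish at levels above $f_M$. Since $\partial_a^2F=\kappa$ by \eqref{dk}, two integrations finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $y=nY(m)$ with $m<\theta$, so that $I''(y)=\kappa$. Put $\xi_j=\dist(-j,[m,m+1])$ and $v_j=\theta+j$. The calculation \eqref{gap} gives
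\be\label{yform}
y=n\sum_{j\ge0}\frac{(v_j+u_j)^2+\rho+v_j\varphi_j/\pi}{v_jD_j}\ \ge\ \rho\,n\sum_{j\ge0}D_j^{-3/2}.
\ee

\medskip\noindent\textbf{Upper bounds for $\rho$.}
Each interval $[i,i+1)$ contains at most four of the $\xi_j$. By \eqref{Dxi}, $\Psi_1(\theta)=\sum D_j^{-1}\le8\Psi_1(\sqrt\rho)$, and so $\rho\le C\theta^2$.

Since $\tau\ge1/\theta$, there is a universal $C_1$ such that the indices with $\xi_j>C_1(1+\theta)$ contribute at most $\tau/2$ to $\sum D_j^{-1}$. There are at most $C(1+\theta)$ other indices. H\"older's inequality gives
\[
n\sum_j D_j^{-3/2}\ge C^{-1}n\tau^{3/2}(1+\theta)^{-1/2}\asymp\ell^3.
\]
By \eqref{yform}, $\rho\le Cy/\ell^3$.

\medskip\noindent\textbf{Expansion for small $\rho$.}
Starting from a suitable index, successive $\xi_j$ are at most $m_+,\ m_++1,\ m_++2,\dots$. By \eqref{Dxi}, $\tau\ge\Psi_1\bigl((m_+^2+3\rho)^{1/2}\bigr)$. Thus $\theta^2\le m_+^2+3\rho$.

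Suppose that $\varepsilon=\rho/\theta^2\le1/4$. Then $m\ge\theta/2$ and $\theta-m\le3\rho/\theta$. Also $-u_j=m+j+\varphi_j/\pi$, with $\varphi_j/\pi\le\kappa/|u_j|\le2\rho/\theta$. It follows that $D_j\ge v_j^2/4$ and
\[
v_j+u_j=O(\rho/\theta),\qquad D_j=v_j^2(1+O(\varepsilon)),\qquad\varphi_j=\arctan\frac c{|u_j|}=\frac c{v_j}(1+O(\varepsilon)).
\]
Substitution in \eqref{yform} gives $y=\ell^3(\rho+\kappa)(1+O(\varepsilon))$.

\medskip\noindent\textbf{Conclusion.}
The two steps together show that
\[
\rho\asymp\min\Bigl(\frac y{\ell^3},\ \theta^2\Bigr),\qquad\pi^2\kappa^2+2\kappa=\rho+\kappa=\frac y{\ell^3}\Bigl(1+O\Bigl(\frac y{\ell^3\theta^2}\Bigr)\Bigr).
\]
When $\varepsilon>1/4$, the second relation follows from $\rho\le Cy/\ell^3$ alone. Now $\kappa\asymp\min(\rho,\sqrt\rho)$ and $\min(\theta^2,\theta)\asymp1/\tau$. This gives the estimate of $I''$ in \eqref{order}, and integration gives the rest of \eqref{order}. Finally $\kappa=\Phi''_{\rm KPZ}(\rho+\kappa)$. The function $\Phi''_{\rm KPZ}$ is increasing, concave and zero at the origin, so it does not increase relative errors. Two integrations give \eqref{cross}.
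\end{proof}

\section{Bounds for the polymer}

The only fact about the polymer that we need is O'Connell's formula \cite[Corollary 4.2]{O}. For $a\in\R$,
\be\label{OC}
\E\exp(-e^{-a}Z_{n,t})=\int_{(\frac12+\ii\R)^n}\prod_{i=1}^ne^{a\mu_i+t\mu_i^2/2}\,\Gamma(\mu_i)^n\;s_n(\mu)\,d\mu ,
\ee
where $s_n(\mu)=\bigl((2\pi\ii)^nn!\bigr)^{-1}\prod_{i\ne l}\Gamma(\mu_i-\mu_l)^{-1}$.

We also use the standard eigenvalue density of $H$ \cite{BH}. For distinct $z_i$ it is proportional to $\Delta(\lambda)\det(e^{z_i\lambda_j})\prod_je^{-\lambda_j^2/2t}$. By Andr\'eief's identity,
\be\label{andreief}
\E\prod_i\sigma(\lambda_i)=\frac{\cD[\sigma e^{z_1\cdot},\dots,\sigma e^{z_N\cdot}]}{\cD[e^{z_1\cdot},\dots,e^{z_N\cdot}]},\qquad
\cD[g_1,\dots,g_N]=\det\Bigl(\int g_i(x)\,x^{j-1}e^{-x^2/2t}dx\Bigr).
\ee
For complex $z_i$, the denominator is a constant multiple of $\Delta(z)e^{t\sum z_i^2/2}$.

\begin{proposition}\label{prop:ident}
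For every $y\in\R$,
\[
\E\exp(-e^{y-f}Z_{n,t})=\lim_{M\to\infty}\E\det\bigl(1+e^{H_M-f_M+y}\bigr)^{-1}.
\]
\end{proposition}

\begin{proof}
First take the source $\{\epsilon_i-j:1\le i\le n,\ 0\le j<M\}$, with distinct $\epsilon_i\in(-\frac14,\frac14)$. Let $\sigma(x)=(1+e^{x-a})^{-1}$. We have
\[
\sigma(x)e^{(\epsilon_i-j)x}+e^{-a}\sigma(x)e^{(\epsilon_i-j+1)x}=e^{(\epsilon_i-j)x}.
\]
So row operations in \eqref{andreief} remove $\sigma$ from every row with $j\ge1$. In the other $n$ rows insert
\[
\sigma(x)e^{\epsilon_ix}=\frac1{2\pi\ii}\int_{\frac12+\ii\R}\frac{\pi e^{a(\epsilon_i+\mu)}}{\sin\pi(\epsilon_i+\mu)}\,e^{-\mu x}\,d\mu .
\]
After symmetrization in $\mu_1,\dots,\mu_n$, the average $\E\prod\sigma(\lambda_i)$ becomes
\[
\frac1{(2\pi\ii)^nn!}\int\det\Bigl(\frac\pi{\sin\pi(\epsilon_l+\mu_i)}\Bigr)\frac{\Delta(-\mu)}{\Delta(\epsilon)}\prod_ie^{a(\epsilon_i+\mu_i)+t(\mu_i^2-\epsilon_i^2)/2}\prod_{i,l}\prod_{j=1}^{M-1}\frac{j-\mu_i-\epsilon_l}{j+\epsilon_i-\epsilon_l}\,d\mu .
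\]
Apply Cauchy's identity
\[
\det\Bigl(\frac1{\sin(x_l+y_i)}\Bigr)=\frac{\prod_{i<l}\sin(x_i-x_l)\sin(y_i-y_l)}{\prod_{i,l}\sin(x_l+y_i)}
\]
and let $\epsilon\to0$. The Gaussian factor justifies dominated convergence. We then use
\[
-\frac{x\sin\pi x}\pi=\frac1{\Gamma(x)\Gamma(-x)},\qquad\frac\pi{\sin\pi\mu}\prod_{j=1}^{M-1}\Bigl(1-\frac\mu j\Bigr)=\Gamma(\mu)\frac{\Gamma(M-\mu)}{\Gamma(M)},
\]
and obtain
\[
\E\det(1+e^{H_M-a})^{-1}=\int\prod_ie^{a\mu_i+t\mu_i^2/2}\,\Gamma(\mu_i)^n\Bigl(\frac{\Gamma(M-\mu_i)}{\Gamma(M)}\Bigr)^ns_n(\mu)\,d\mu .
\]
Take $a=f_M-y=n\log M+f-y+o(1)$. On the contour, $M^\mu\Gamma(M-\mu)/\Gamma(M)$ is uniformly bounded and tends to $1$. Dominated convergence and \eqref{OC} complete the proof.
\end{proof}

It remains to bound the quantities $\Lambda$ and $G$ in Theorem \ref{thm:L}.

\begin{lemma}\label{lem:G}
Let $y\ge0$, $\eta=(1+y+\ell)^{-1}$ and $a=f_M-y$. For all large $M$,
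\[
\Lambda(t,z^M)-a\le\eta^{-1},\qquad\E\Tr e^{\eta(H_M-a)}\le C\eta^{-2}(1+\ell^{-3/2}).
\]
\end{lemma}

\begin{proof}
Uniformly for $\zeta\in[\theta,\theta+1]$,
\[
x_{0,M}(\zeta)-f_M\to t(\zeta-\theta)-n\bigl(\Psi_0(\zeta)-\Psi_0(\theta)\bigr)\le\ell^3(\zeta-\theta)^2.
\]
So for large $M$ we have $h_M(\theta)-a\le y+\ell\le\eta^{-1}$. This gives the first claim.

Put $K(\zeta)=\prod_i\bigl(1+\eta/(\zeta-z_i)\bigr)$. Take $\sigma=1+\epsilon e^{\eta x}$ in \eqref{andreief} and differentiate at $\epsilon=0$. The result is the formula of Br\'ezin and Hikami,
\[
\E\Tr e^{\eta H}=\frac1{2\pi\ii\eta}\oint e^{t\eta\zeta+t\eta^2/2}K(\zeta)\,d\zeta ,
\]
where the contour surrounds the $z_i$. By continuity it holds for $z^M$. Integrate by parts, and open the contour to the line $\theta+\ii\R$, which is allowed because $K'=O(\zeta^{-2})$. Since $e^{t\eta\theta+t\eta^2/2}K(\theta)=e^{\eta h_M(\theta)}\le e^{\eta a+1}$,
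\be\label{Gint}
\E\Tr e^{\eta(H_M-a)}\le\frac C{t\eta^2}\int_\R\frac{|K'(\theta+\ii\nu)|}{K(\theta)}\,d\nu .
\ee
The logarithmic derivative satisfies
\[
\Bigl|\frac{K'}K(\theta+\ii\nu)\Bigr|\le\sum_{j<M}\frac{n\eta}{(\theta+j)^2+\nu^2}\le\min\Bigl\{\frac{Ct\eta\,\theta}{|\theta+\ii\nu|},\ \frac{n\eta M}{\nu^2}\Bigr\}.
\]
The function $\psi(x)=\log(1+\nu^2/x^2)$ is convex on $(0,\infty)$. Hence $\psi(x)-\psi(x+\eta)\ge\eta(\psi(x)-\psi(x+1))$, and summation over $x=\theta+j$ gives
\[
\frac{|K(\theta+\ii\nu)|}{K(\theta)}\le\Bigl(\frac{1+\nu^2/(\theta+M)^2}{1+\nu^2/\theta^2}\Bigr)^{n\eta/2}.
\]
As $M\to\infty$ this bound tends to zero uniformly on $|\nu|>M$. So that range contributes $o(1)$ to \eqref{Gint}. On $|\nu|\le M$ we use dominated convergence. The limit superior of \eqref{Gint} is therefore at most
\[
\frac C\eta\int_\R\Bigl(1+\frac{\nu^2}{\theta^2}\Bigr)^{-(1+n\eta)/2}d\nu\le\frac{C\theta}\eta\Bigl(\frac1{\sqrt{n\eta}}+\frac1{n\eta}\Bigr)\le\frac{C\theta}{\eta^2\sqrt n}.
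\]
Finally $\theta/\sqrt n\le C(1+\ell^{-3/2})$, because $\ell^3\asymp n/\theta^2$ for $\theta\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We pass from the Laplace transform to the tail in the usual way, as in \cite{CG}. Note that $\log(1+e^x)\ge x_+$. So Proposition \ref{prop:ident}, Theorem \ref{thm:U} and Lemma \ref{lem:limit} give
\[
\E\exp(-e^{y+5-f}Z_{n,t})\le e^{-I(y)}.
\]
Markov's inequality yields \eqref{mainU}.

For \eqref{mainL} put $L=\log(2+y+\ell+\ell^{-1})$. Apply Theorem \ref{thm:L} to $z^M$ with
\[
a=f_M-y,\qquad\eta=(1+y+\ell)^{-1},\qquad\delta=\ell^3/(y+\ell)^2\le\ell .
\]
By Lemma \ref{lem:G}, for large $M$ we have $R\le16/\eta$, and we may take $g=CL$. Thus $\delta/R\ge(\ell\eta)^3/16$. By \eqref{order},
\[
I(y+\delta)\le I(y)+C\delta(y+\ell)^2/\ell^3=I(y)+C.
\]
Let $M\to\infty$, using Proposition \ref{prop:ident} and Lemma \ref{lem:limit}. We get
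\[
\E\exp(-e^{y-f-g}Z_{n,t})\ge\pi_0:=C^{-1}(\ell\eta)^3e^{-I(y)},
\]
where we may assume $C\ge2$. With $g_1=\log\log(2/\pi_0)$, the left side is at most
\[
\P(\log Z_{n,t}\le f-y+g+g_1)+\pi_0/2 .
\]
Since $I(y)\le Cy^3/\ell^3$, we have $g_1\le CL$. This proves \eqref{mainL}.
\end{proof}

\begin{proof}[Proofs of Corollary \ref{cor} and Theorem \ref{thm:intro}]
Keep the notation $L$. Apply \eqref{mainU} at $y-5$, and \eqref{mainL} at $y+CL$ with $C$ large. For $y\ge0$ this gives
\be\label{both}
I(y-5)-1\le-\log\P(\log Z_{n,t}\le f-y)\le I(y+CL)+C\log\Bigl(2+\frac{y+L}\ell\Bigr).
\ee

Under the hypotheses of Corollary \ref{cor}, $y\to\infty$ and $L=o(y)$. Since $yI'(y)\asymp I(y)$, both $I(y-5)$ and $I(y+CL)$ are $(1+o(1))I(y)$. Also $\tau\le C\ell^2$ if $\theta\le1$, and $\tau\le C\ell^{3/2}$ if $\theta\ge1$. So \eqref{order} gives $I(y)\ge C^{-1}(y/\ell)^{3/2}$ for $y\ge\max(1,\ell)$. The remaining terms in \eqref{both} are therefore $o(I(y))$, and the corollary follows.

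Now fix $\tau=\beta^2$, and let constants depend on $\beta$. The variable $\log Z_n(\beta)-np(\beta)$ has the law of $\log Z_{n,n\tau}-f+2\log\beta$. Part (b) of Theorem \ref{thm:intro} follows from \eqref{both} and the continuity of $\Phi_\tau$.

For part (a), \eqref{order} and \eqref{cross} give $I(b\ell)=b^3/12+O(b^4n^{-2/3})$. The shifts in \eqref{both}, together with $2\log\beta$, change $I$ by $O(b^2n^{-1/3}\log(nb))$. If $b\le n^{1/12}$, this is bounded. Otherwise $\log(nb)=O(\log b)$, and it is $O(\log^2b+b^4n^{-2/3})$. The last term in \eqref{both} is $O(\log b)$. This proves (a).
\end{proof}

\end{document}
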